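\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\map}{\mathcal{M}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\GKR}{\mathsf{GKR}}

\title{Survivable Group-Connectivity by Trimming Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the group edge-connectivity survivable network design problem (Group EC-SNDP) consists of an undirected $n$-vertex graph with edge costs and $q$ pairs of vertex sets. One seeks a cheapest subgraph in which the $i$-th pair is joined by $k_i\le k$ edge-disjoint paths. Chen, Laekhanukit, Liao and Zhang [FOCS'22] proved that the problem has a randomized $O(k^2\log k\log^6 n\,(k\log n+\log q))$-approximation algorithm.

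We give a short proof of their theorem, with the better ratio $O(\log^4 n\,(k\log^2 n+\log q))$. The new ingredient is an elementary lemma: given a cut crossed by an acyclic unit flow, adding $1/\eps$ sources and $1/\eps$ sinks lets us shorten the flow paths until every edge outside the cut carries at most $\eps$. This lemma replaces both the connectivity augmentation and the analysis of shattered components in the earlier proof.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{survivable network design problem} (SNDP) asks for a cheapest subgraph of a given graph that contains a prescribed number of disjoint paths between given pairs of vertices. With edge-disjoint paths it has a $2$-approximation, due to Jain \cite{Jain01}. With vertex-disjoint paths, Chuzhoy and Khanna \cite{CK12} obtained the ratio $O(k^3\log n)$, where $k$ is the largest requirement.

In \emph{Group EC-SNDP} the demands are between sets of vertices. The input is an undirected $n$-vertex graph $G=(V,E)$, costs $c:E\to\mathbb{R}_{\ge0}$, and demand-pairs $(S_1,T_1),\dots,(S_q,T_q)$ of vertex sets with requirements $k_1,\dots,k_q\le k$. A set $H\subseteq E$ is feasible if it contains $k_i$ edge-disjoint paths from $S_i$ to $T_i$ for every $i$, and we want a feasible set of least cost. The case $k=1$ already includes the group Steiner tree problem.

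The first non-trivial algorithm that meets all the requirements exactly, for general $k$ and general graphs, is due to Chen, Laekhanukit, Liao and Zhang \cite{CLLZ22}. Their main theorem gives, in randomized polynomial time, the approximation ratio
\begin{equation}
\label{eq:old}
O\bigl(k^2\log k\,\log^6 n\,(k\log n+\log q)\bigr).
\end{equation}
This paper gives a simpler proof of that theorem. The simpler proof also lowers the dependence on $k$ from cubic to linear.

\subsection{Related Work}

Garg, Konjevod and Ravi \cite{GKR00} gave the first polylogarithmic approximation for group Steiner tree, by rounding a linear program on a tree. Chekuri, Even, Gupta and Segev \cite{CEGS11} extended it to arbitrary demand-pairs with $k=1$. The ratios for $k=1$ have recently been improved \cite{BN26,CZ26,HY26}. The single-source case with $k=2$ was studied in \cite{GuKR10,KKN12}.

For general $k$, Chalermsook, Grandoni and Laekhanukit \cite{CGL15} combined R\"acke's tree-embedding \cite{Rac08} with a tree rounding that does not look at the demand-pairs. Their algorithm has polylogarithmic cost but loses a factor $O(\log n)$ in the connectivity. They also showed that, under standard complexity assumptions, an algorithm without this loss must pay a factor $k^{\sigma}$ for some constant $\sigma>0$.

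The closest work is \cite{CLLZ22}, which raises the connectivity by one in each of $k$ phases. A phase buys the edges of large LP-value, caps their capacities, and applies the rounding of \cite{CGL15}. The analysis determines which components of the bought graph are ``shattered'' in each sampled tree by each set of failed edges. It builds demand-pairs on the tree from the partitions of these components, and then bounds the number of these pairs and the flow between them. Chekuri and Jain \cite{CJ24} adapted this framework, still with augmentation phases, to non-uniform fault models. We know of no other proof of \eqref{eq:old}.

For online SNDP between single vertices, Hajiaghayi and Seddighin \cite{HS26} obtain a ratio linear in $k$, up to logarithms, by describing each deficient cut with a few edges of a low-stretch spanning tree. We also use short descriptions of deficient cuts, but ours come from a flow.

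\subsection{Result and Contribution}

\begin{theorem}[Main Result]
\label{thm:main}
Group EC-SNDP has a randomized polynomial-time algorithm that, with probability at least $1/2$, returns a feasible solution of cost at most
\[
O\bigl(\log^4 n\,(k\log^2 n+\log q)\bigr)
\]
times the optimum of the cut-based LP-relaxation. For $q\le n^{O(k)}$ the ratio is $O(k\log^6 n)$.
\end{theorem}

Logarithms inside $O(\cdot)$ are taken to be at least $1$. The ratio in Theorem~\ref{thm:main} is smaller than \eqref{eq:old} by a factor $\Omega(k^2\log k\log n)$ for all $n$, $k$ and $q$, so it implies the main theorem of \cite{CLLZ22}. Feasibility and cost can be checked in polynomial time, so repetition makes the failure probability exponentially small.

Our algorithm is essentially one phase of the algorithm of \cite{CLLZ22}. Buying and capping the large edges is their idea, and so is the use of Markov's inequality to find a tree that a few failed edges hardly damage. The tree rounding comes from \cite{CGL15,GKR00}. What is new is the trimming lemma (Lemma~\ref{lem:trim}) and the feasibility proof built on it. That proof takes place in $G$ and never refers to a tree. It needs no augmentation, no components, and no bound on the height of the embedding. We prove the rounding statements in full, so that R\"acke's theorem is the only result we quote beyond textbook facts on flows and linear programming.

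\section{Technique: Overview and Intuition}

Let $x$ be an optimal LP-solution, and let $F$ be a set of fewer than $k_i$ failed edges. Then $x$ still supports a unit flow from $S_i$ to $T_i$ in $G\setminus F$. The rounding of \cite{CGL15} turns a unit flow into a path that avoids $F$, with constant probability, provided that $F$ has small total capacity. To ensure this for every $F$, we cap all capacities at $\eps\approx 1/(k\log n)$, and we buy outright the edges with $x_e\ge\eps$.

The difficulty is that capping can destroy the flow, since the flow may pass through many bought edges that each carry much more than $\eps$. But we do not need the whole flow. Suppose that our output $H$ has a deficient cut $X$, and let $F$ be the set of edges of $H$ in this cut. For a contradiction it suffices to find any path in $H\setminus F$ that crosses the cut. We may therefore let the flow start anywhere inside $X$ and stop anywhere outside $X$.

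So we stop the flow at each overloaded vertex outside $X$, and we restart it at each overloaded vertex inside $X$. If this is done in the right order, at most $1/\eps$ vertices on each side are used. The trimmed flow respects the cap on both sides of the cut. It respects the cap on the cut as well, because there it uses only edges that we did not buy. Thus every deficient cut is exposed by a flow problem that is described by $i$, $F$ and $O(1/\eps)$ vertices. These problems are few enough for a union bound.

\section{Preliminary}

\paragraph{Group EC-SNDP.}
We assume that the instance is feasible, that $S_i\cap T_i=\emptyset$ and $k_i\ge1$ for all $i$, that $k=\max_i k_i$, and that $G$ is simple.\footnote{If there are parallel edges, keep the $k$ cheapest between any two vertices; this preserves the optimum. The factor $n^{2k}$ in \eqref{eq:param} becomes $(kn^2)^k$, which adds $O(k\log k\log^4 n)$ to the ratio. The result is still within \eqref{eq:old}.} We identify a subgraph with its edge set. We write $\delta(X)$ for the set of edges of $G$ with exactly one end in $X$, and $x(F)$ for $\sum_{e\in F}x_e$. By Menger's theorem, $H$ is feasible if and only if its indicator vector satisfies the constraints of
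\begin{equation}
\label{eq:lp}
\min\Bigl\{\,\sum_{e\in E}c_ex_e \;:\; x\in[0,1]^E,\quad x(\delta(X))\ge k_i \ \text{ for all $i$ and all } S_i\subseteq X\subseteq V\setminus T_i \Bigr\}.
\end{equation}
This LP can be solved in polynomial time, since its constraints are separated by $q$ minimum-cut computations.

\paragraph{Flows.}
A \emph{unit flow} from $A$ to $B$ is a finite family of paths from $A$ to $B$ with positive weights that sum to $1$. A path may consist of one vertex. Capacities $z$ \emph{support} the flow if the paths through each edge $e$ have total weight at most $z_e$. The flow is \emph{acyclic} if all its paths are increasing in one linear order of $V$. If $z$ supports a unit flow from $A$ to $B$, then it supports an acyclic one: cancel directed cycles, decompose into paths, and sort the vertices topologically.

\subsection{R\"acke's Probabilistic Tree-Embedding}

We use R\"acke's theorem in the form where the trees have vertex set $V$; see \cite[Section~15.2]{WS11} and also \cite{AF09}. Applying it to each connected component of the edges of positive capacity gives the following statement.

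\begin{theorem}[\cite{Rac08}]
\label{thm:racke}
There is an integer $\beta=O(\log n)$ with the following property. Given capacities $z\in\mathbb{Q}_{\ge0}^E$, one can sample in polynomial time a forest $\calT$ on $V$, not necessarily a subgraph of $G$, and for each edge $f$ of $\calT$ a path $\map(f)$ in $G$ between the ends of $f$. The components of $\calT$ have the same vertex sets as those of $(V,\{e:z_e>0\})$. Let $V_f$ be the vertex set of one of the two trees created by deleting $f$, and put
\[
y_f=z(\delta(V_f)),\qquad \load(e)=\sum_{f:\,e\in\map(f)}y_f .
\]
Then $\Exp[\load(e)]\le\beta z_e$ for every $e\in E$.
\end{theorem}

\section{Algorithm}

We fix the parameters
\begin{equation}
\label{eq:param}
\eps=\frac1{4k\beta},\qquad \Psi=q\cdot n^{2k}\cdot n^{4/\eps},\qquad \tau=\lceil 20\ln(4\Psi)\rceil=O(k\log^2 n+\log q).
\end{equation}
The subroutine $\Round(z)$ returns a random set of edges and is described in Section~\ref{sec:round}.

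\begin{algorithm}[H]
\caption{Algorithm for Group EC-SNDP.}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute an optimal solution $x$ of \eqref{eq:lp}.
\State $H\gets\{e\in E: x_e\ge\eps\}$.
\State $z_e\gets\min\{x_e,\eps\}$ for every $e\in E$.
\For{$\tau$ independent rounds}
  \State $H\gets H\cup\Round(z)$.
\EndFor
\State \Return $H$.
\end{algorithmic}
\end{algorithm}

\section{Analysis: Trimmed Flows and Connectivity}

The analysis uses two lemmas. The first says what the subroutine achieves, and is proved in Section~\ref{sec:round}.

\begin{lemma}[Rounding]
\label{lem:round}
For any capacities $z$, the set $R=\Round(z)$ is sampled in polynomial time and has the following properties.
\begin{enumerate}
\item[(a)] $\Pr[e\in R]\le O(\beta\log^3 n)\,z_e$ for every $e\in E$.
\item[(b)] If $z$ supports a unit flow from $A$ to $B$, and $F\subseteq E$ has $z(F)\le 1/(4\beta)$, then with probability at least $1/20$ there is a path from $A$ to $B$ in $R\setminus F$.
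\end{enumerate}
\end{lemma}

The second is deterministic, and is proved in Section~\ref{sec:trim}.

\begin{lemma}[Trimming]
\label{lem:trim}
Let $\eps>0$ and $S\subseteq X\subseteq V\setminus T$, and consider an acyclic unit flow from $S$ to $T$. There are sets $A\subseteq X$ and $B\subseteq V\setminus X$, each of size at most $1/\eps$, such that replacing every flow path by a suitable subpath gives a unit flow from $S\cup A$ to $T\cup B$ that carries at most $\eps$ on each edge outside $\delta(X)$.
\end{lemma}

These are the flow problems over which we take the union bound.

\begin{definition}
A \emph{test} is a tuple $(i,F,A,B)$, where $1\le i\le q$, the set $F\subseteq E$ has fewer than $k$ edges, the sets $A,B\subseteq V$ have at most $1/\eps$ vertices each, and $z$ supports a unit flow from $S_i\cup A$ to $T_i\cup B$. The output $H$ \emph{passes} the test if $H\setminus F$ contains a path from $S_i\cup A$ to $T_i\cup B$.
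\end{definition}

\begin{lemma}[Connectivity]
\label{lem:conn}
The output $H$ of Algorithm~\ref{alg:main} is feasible with probability at least $3/4$.
\end{lemma}

\begin{proof}
The set of tests is determined before any random choice is made. There are at most $n^{2k}$ choices for $F$, and at most $(n+1)^{1/\eps}\le n^{2/\eps}$ choices for each of $A$ and $B$. So there are at most $\Psi$ tests. In each of them $z(F)\le k\eps=1/(4\beta)$. By Lemma~\ref{lem:round}(b), the probability that $H$ fails some test is at most $\Psi\,(1-1/20)^{\tau}\le1/4$.

It remains to show that an infeasible $H$ fails some test. Choose $i$ and $S_i\subseteq X\subseteq V\setminus T_i$ such that $F=H\cap\delta(X)$ has fewer than $k_i$ edges. Since $x\le1$, deleting $F$ leaves $x$-capacity at least $k_i-|F|\ge1$ in every cut between $S_i$ and $T_i$. Hence $x$ supports an acyclic unit flow from $S_i$ to $T_i$ that avoids $F$. Trim it by Lemma~\ref{lem:trim}, obtaining sets $A\subseteq X$ and $B\subseteq V\setminus X$.

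The trimmed flow still avoids $F$ and is still supported by $x$. It also carries at most $\eps$ on every edge. Outside $\delta(X)$ this is Lemma~\ref{lem:trim}, and an edge $e\in\delta(X)\setminus F$ is not in $H$, so $x_e<\eps$. Therefore $z$ supports the trimmed flow, and $(i,F,A,B)$ is a test. But $S_i\cup A$ lies inside $X$, the set $T_i\cup B$ lies outside $X$, and no edge of $H\setminus F$ leaves $X$. So $H$ fails this test.
\end{proof}

\begin{lemma}[Cost]
\label{lem:cost}
The expected cost of $H$ is $O\bigl(\log^4 n\,(k\log^2 n+\log q)\bigr)\sum_{e}c_ex_e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}(a) and $z\le x$, we have $\Pr[e\in H]\le\bigl(1/\eps+\tau\cdot O(\beta\log^3 n)\bigr)x_e$ for every edge $e$. Substitute \eqref{eq:param} and $\beta=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is polynomial, because $k\le|E|$ in a feasible instance. By Markov's inequality, with probability at least $3/4$ the cost of $H$ is at most four times the bound of Lemma~\ref{lem:cost}. By Lemma~\ref{lem:conn}, with probability at least $1/2$ this holds and $H$ is also feasible.
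\end{proof}

\subsection{Trimming a Flow}
\label{sec:trim}

The proof is a greedy sweep, similar in spirit to the familiar bottom-up way of cutting a tree into pieces of prescribed weight.

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Fix a linear order of $V$ in which all flow paths are increasing. At any moment, call a vertex \emph{overloaded} if the current paths that contain it have total weight more than $\eps$. Start with $A=B=\emptyset$ and make two sweeps.
\begin{enumerate}
\item Visit the vertices $v\notin X$ in increasing order. If $v$ is overloaded, add it to $B$, and from every path containing $v$ delete the part after $v$.
\item Visit the vertices $v\in X$ in decreasing order. If $v$ is overloaded, add it to $A$, and from every path containing $v$ delete the part before $v$.
\end{enumerate}
At all times, every path starts in $S\cup A$ and ends in $T\cup B$.

When the first sweep adds $v$ to $B$, paths of total weight more than $\eps$ are made to end at $v$. These paths now contain no later vertex, so the sweep never meets them again. As the total weight is $1$, we get $|B|\le1/\eps$. Symmetrically, $|A|\le1/\eps$.

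After a vertex $v\notin X$ is visited, at most $\eps$ flow leaves it: either $v$ was not overloaded, or now no flow leaves it. Likewise, after a vertex $v\in X$ is visited, at most $\eps$ flow enters it. Both facts persist, since paths only shrink. Finally, consider an edge $uv\notin\delta(X)$ with $u$ before $v$, so that all flow on it goes from $u$ to $v$. Either $u\notin X$ or $v\in X$. In both cases the edge carries at most $\eps$.
\end{proof}

\section{Rounding Flows on the Tree}
\label{sec:round}

This section proves Lemma~\ref{lem:round}. The method is that of Chalermsook, Grandoni and Laekhanukit \cite{CGL15}: guess a vertex through which flow passes, guess the amount, and apply the rooted rounding of \cite{GKR00} there. We take these vertices from a centroid decomposition, so that the height of the tree plays no role.

We begin with the rooted rounding. The proof is the standard second-moment argument for percolation on a tree (compare \cite{Lyo92}).

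\begin{lemma}[\cite{GKR00}]
\label{lem:gkr}
Let $\calT$ be a tree with at most $n$ vertices, root $r$, and positive capacities $w$. One can sample in polynomial time a subtree $Q=\GKR(\calT,r,w)$ containing $r$ such that $\Pr[f\in Q]\le w_f$ for every edge $f$, and the following holds. If $w$ supports a unit flow from $r$ to a set $A$, then $Q$ meets $A$ with probability at least $1/(1+\ln n)$.
\end{lemma}

\begin{proof}
Let $\mu(v)$ be the minimum of $1$ and the capacities on the path from $r$ to $v$. Independently for each vertex $v$ with parent $u$, keep the edge $uv$ with probability $\mu(v)/\mu(u)$. Let $Q$ be the component of $r$. Then $\Pr[uv\in Q]=\Pr[v\in Q]=\mu(v)\le w_{uv}$.

Let $p_a$ be the amount of flow that ends at $a$; below, $a$ and $b$ range over the vertices where this amount is positive. Let $g(v)$ be the amount that ends in the subtree of $v$, so that $g(v)\le\mu(v)$. The variable $Z=\sum_{a\in Q}p_a/\mu(a)$ has mean $1$. If $a\wedge b$ denotes the lowest common ancestor, then $\Pr[a,b\in Q]=\mu(a)\mu(b)/\mu(a\wedge b)$, and hence
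\[
\Exp[Z^2]=\sum_{a,b}\frac{p_ap_b}{\mu(a\wedge b)}\le\sum_a p_a\sum_b\frac{p_b}{g(a\wedge b)} .
\]
Fix $a$, and let $a=v_0,v_1,\dots,v_d=r$ be its ancestors. Grouping by $a\wedge b$, the inner sum is
\[
1+\sum_{j=1}^d\frac{g(v_j)-g(v_{j-1})}{g(v_j)}\le1+\sum_{j=1}^d\ln\frac{g(v_j)}{g(v_{j-1})}=1+\ln\frac1{g(a)}\le 1+\ln\frac1{p_a}.
\]
So $\Exp[Z^2]\le1+\sum_ap_a\ln(1/p_a)\le1+\ln n$. By Cauchy--Schwarz, $\Pr[Z>0]\ge1/(1+\ln n)$.
\end{proof}

The \emph{centroid decomposition} of a forest $\calT$ treats each of its trees as follows. Choose a vertex $r$ whose deletion leaves components of at most half the size, name the tree $\calT_r$, delete $r$, and recurse. This defines one subtree $\calT_r$ for each vertex $r$. Each edge lies in at most $\log_2 n$ of these subtrees. Each path of $\calT$ lies in $\calT_r$, where $r$ is the first of its vertices to be deleted.

\begin{algorithm}[H]
\caption{$\Round(z)$}
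\begin{algorithmic}[1]
\State Sample $(\calT,\map,y)$ by Theorem~\ref{thm:racke}, and compute a centroid decomposition of $\calT$.
\For{each $r\in V$, independently}
  \State Choose $j_r$ uniformly from $\{1,\dots,4n\}$.
  \State Pick the edges of $t=\lceil2(1+\ln n)\rceil$ independent samples of $\GKR\bigl(\calT_r,\,r,\,(4n/j_r)\,y\bigr)$.
\EndFor
\State \Return the union $R$ of the paths $\map(f)$ over all picked edges $f$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
(a) We have $\Exp[4n/j_r]=\sum_{j\le4n}1/j=O(\log n)$. So, given the embedding, an edge $f$ of $\calT$ is picked with probability at most $\log_2n\cdot t\cdot O(\log n)\,y_f=O(\log^3n)\,y_f$. Summing over all $f$ with $e\in\map(f)$ and averaging over the embedding gives $\Pr[e\in R]\le O(\log^3n)\,\Exp[\load(e)]\le O(\beta\log^3 n)\,z_e$.

(b) Call an edge $f$ of $\calT$ \emph{blocked} if $\map(f)$ contains an edge of $F$. The total capacity $y$ of the blocked edges is at most $\sum_{e\in F}\load(e)$, whose expectation is at most $\beta z(F)\le1/4$. So with probability at least $1/2$ this capacity is at most $1/2$. Fix such an embedding.

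Replace each path of the unit flow from $A$ to $B$ by the path of $\calT$ with the same ends. The new path uses $f$ only if the old one uses an edge of $\delta(V_f)$, so $y$ supports the new flow. Discard the paths that contain a blocked edge. The remaining paths have total weight at least $1/2$. Assign each of them to the first of its vertices deleted by the centroid decomposition, and let $\varphi_r\le1$ be the total weight assigned to $r$.

Call $r$ \emph{lucky} if $j_r\le4n\varphi_r$. These events are independent, and their probabilities sum to at least $\sum_r(\varphi_r-\frac1{4n})\ge1/4$. So some vertex is lucky with probability at least $1-e^{-1/4}\ge1/5$. Fix values of all the $j_r$ for which this happens, and fix a lucky $r$.

Let $A'\subseteq A$ and $B'\subseteq B$ be the sets of first and last vertices of the paths assigned to $r$. Split these paths at $r$ and divide their weights by $\varphi_r$. This gives unit flows in $\calT_r$ from $r$ to $A'$ and from $r$ to $B'$, each supported by $y/\varphi_r\le(4n/j_r)\,y$. By Lemma~\ref{lem:gkr}, each of $A'$ and $B'$ is missed by all $t$ samples at $r$ with probability at most $e^{-2}$. So with probability at least $1-2e^{-2}\ge1/2$, the picked edges include the paths of $\calT$ from $r$ to some $a\in A'$ and to some $b\in B'$. Both are parts of paths that we did not discard, so they contain no blocked edge. Their images under $\map$ form a walk from $a$ to $b$ in $R\setminus F$. Altogether this has probability at least $\frac12\cdot\frac15\cdot\frac12=\frac1{20}$.
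\end{proof}

\section{Conclusion and Open Problems}

One round of buying and capping is enough for Group EC-SNDP, and it gives the ratio $O(k\log^6 n)$ when $q\le n^{O(k)}$. Chen et al.\ \cite{CLLZ22} asked whether the true dependence on $k$ lies below or above linear. Theorem~\ref{thm:main} shows that it is at most linear, up to factors polylogarithmic in $n$ and $q$. Whether it can be made sublinear remains open.

The proof uses the LP only to get a unit flow that avoids $F$, so it also covers the group version of bulk-robust network design. There we are given $N$ triples $(F,S,T)$ with $|F|\le k$, and $H\setminus F$ must connect $S$ to $T$ for each of them. Let the LP require a unit flow from $S$ to $T$ in $G\setminus F$ for each triple, and let a test consist of a triple and two sets $A,B$. In the proof of Lemma~\ref{lem:conn}, take $X$ to be the set of vertices reachable from $S$ in $H\setminus F$. The resulting ratio is $O(\log^4n\,(k\log^2n+\log N))$. With $q$ distinct pairs $(S,T)$ we have $N\le qn^{2k}$, so this improves the ratio $O(k^3\log^6n\,(k\log n+\log q))$ of Chekuri and Jain \cite{CJ24}.

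\begin{thebibliography}{CLLZ22}

\bibitem[AF09]{AF09}
R.~Andersen and U.~Feige.
Interchanging distance and capacity in probabilistic mappings.
arXiv:0907.3631, 2009.

\bibitem[BN26]{BN26}
A.~Belgi and Z.~Nutov.
Group Steiner tree and directed submodular orienteering.
arXiv:2612.31745, 2026.

\bibitem[CEGS11]{CEGS11}
C.~Chekuri, G.~Even, A.~Gupta, and D.~Segev.
Set connectivity problems in undirected graphs and the directed Steiner network problem.
\emph{ACM Transactions on Algorithms}, 7(2), 2011.

\bibitem[CGL15]{CGL15}
P.~Chalermsook, F.~Grandoni, and B.~Laekhanukit.
On survivable set connectivity.
In \emph{SODA}, 2015.

\bibitem[CJ24]{CJ24}
C.~Chekuri and R.~Jain.
Approximation algorithms for network design in non-uniform fault models.
arXiv:2403.15547, 2024. Preliminary version in \emph{ICALP}, 2023.

\bibitem[CK12]{CK12}
J.~Chuzhoy and S.~Khanna.
An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design.
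\emph{Theory of Computing}, 8:401--413, 2012.

\bibitem[CLLZ22]{CLLZ22}
Q.~Chen, B.~Laekhanukit, C.~Liao, and Y.~Zhang.
Survivable network design revisited: Group-connectivity.
In \emph{FOCS}, 2022. arXiv:2204.13648.

\bibitem[CZ26]{CZ26}
Q.~Chen and W.~Zhu.
Almost tight approximation algorithm for group Steiner tree.
arXiv:2612.22755, 2026.

\bibitem[GKR00]{GKR00}
N.~Garg, G.~Konjevod, and R.~Ravi.
A polylogarithmic approximation algorithm for the group Steiner tree problem.
\emph{Journal of Algorithms}, 37(1):66--84, 2000.

\bibitem[GKR10]{GuKR10}
A.~Gupta, R.~Krishnaswamy, and R.~Ravi.
Tree embeddings for two-edge-connected network design.
In \emph{SODA}, 2010.

\bibitem[HS26]{HS26}
M.~Hajiaghayi and S.~Seddighin.
Online survivable network design with arbitrarily small connectivity loss.
arXiv:2611.16521, 2026.

\bibitem[HY26]{HY26}
M.~Hajiaghayi and C.~Yun.
Tight approximation bounds for group Steiner tree and directed Steiner tree.
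arXiv:2612.22610, 2026.

\bibitem[Jai01]{Jain01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem[KKN12]{KKN12}
R.~Khandekar, G.~Kortsarz, and Z.~Nutov.
Approximating fault-tolerant group-Steiner problems.
\emph{Theoretical Computer Science}, 416:55--64, 2012.

\bibitem[Lyo92]{Lyo92}
R.~Lyons.
Random walks, capacity and percolation on trees.
\emph{Annals of Probability}, 20(4):2043--2088, 1992.

\bibitem[R\"ac08]{Rac08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{STOC}, 2008.

\bibitem[WS11]{WS11}
D.~P. Williamson and D.~B. Shmoys.
\emph{The Design of Approximation Algorithms}.
Cambridge University Press, 2011.

\end{thebibliography}
\end{document}
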